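\documentclass[10pt]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GA}{\mathrm{G}_{\mathbb{A}}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfP}{\mathsf{P}}

\title[$\mQ$-Fano 3-folds of genus one with six $1/2$-singularities]{Classifying prime $\mQ$-Fano threefolds of genus one with six $\frac12(1,1,1)$-singularities via a single key variety}
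\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14E08}

\begin{document}

\begin{abstract}
We classify all prime $\mQ$-Fano 3-folds of genus one whose singularities are six points of type $\frac12(1,1,1)$. Each of them is pulled back from one fixed key variety by a quadratic morphism $\mP^2\to\G(2,5)$, and they form exactly three irreducible families. Two of these are Takagi's Types $R$ and $I\!R$; the third is linked to a quadric fibration. It follows that the general position hypothesis in Takagi's theorem always holds, and that the type does not depend on the singular point chosen. We also show that the irrational members are exactly those of Type $I\!R$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Background and previous research}

We work over $\mC$. By a \emph{$\mQ$-Fano $3$-fold} we mean a projective 3-fold $X$ with terminal singularities and with $-K_X$ ample. Its \emph{genus} is $h^0(-K_X)-2$. It is \emph{prime} if every Weil divisor is numerically an integral multiple of $-K_X$. Points of type $\frac12(1,1,1)$ are called \emph{$1/2$-singularities}.

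Takagi \cite{T1} studied prime $\mQ$-Fano 3-folds of genus at least two with such singularities by means of Sarkisov links. In \cite{T2} he turned to the following case of genus one, which is No.~12960 of \cite{GRDB}.

\begin{defn}
A $\mQ$-Fano 3-fold is \emph{of class $(*)$} if it has genus one and its singular locus consists of six $1/2$-singularities.
\end{defn}

The main theorem of \cite{T2} concerns two kinds of prime 3-folds of class $(*)$, called Types $R$ and $I\!R$. They are defined by prescribing the Sarkisov link from one singular point, and each link determines five points of $\mP^3$. Assuming that these points are in general position, Takagi characterizes the two types as linear sections of a 10-fold $\mathscr R$ and of 4-folds $\mathscr{IR}$, respectively. For a linear section of $\mathscr{IR}$ he determines the link at one specified singular point only, and he raises the question of the other five. Equations for Type $I\!R$ are not obtained there.

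\subsection{The aim of this paper}

We classify the prime 3-folds of class $(*)$ without assuming anything about their links or about the position of the five points. To do so we first determine the anticanonical ring, and then read the links off its equations.

\subsection{Sarkisov links and the three classes}

Let $X$ be prime of class $(*)$, and let $\widehat X\to X$ be the blow-up of a singular point $\pp$, with exceptional divisor $E$. Consider a diagram
\begin{equation}\label{eq:link}
X\longleftarrow\widehat X\dashrightarrow\widetilde X\overset{\widetilde f}{\longrightarrow}Y,
\end{equation}
where the middle arrow is a flop and $\widetilde f$ is the $K$-negative extremal contraction of $\widetilde X$. Put $\widetilde L:=-2K_{\widetilde X}-E_{\widetilde X}$, where $E_{\widetilde X}$ is the strict transform of $E$.

\begin{defn}
We say that $X$ is of one of the following types \emph{with respect to $\pp$} if \eqref{eq:link} exists and has the stated form. The first two types are those of \cite{T2}.

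\smallskip\noindent\textbf{Type $R$:} $Y=\mP^3$, $\widetilde L=\widetilde f^*\sO(1)$, and $\widetilde f$ contracts a divisor to a curve of degree 12 and geometric genus 7. This curve has five non-planar triple points $\qq_1,\dots,\qq_5$, each resolved by one blow-up.

\smallskip\noindent\textbf{Type $I\!R$:} $Y$ is the double cover of $\mP^3$ branched along a quartic with exactly five singular points $\qq_1,\dots,\qq_5$, each of type $A_1$ or $A_2$. Moreover $\widetilde L$ is the pull-back of $\sO(1)$, and $\widetilde f$ contracts a divisor to an elliptic curve of degree 4 through the five singular points of $Y$.

\smallskip\noindent\textbf{Type $Q$:} $\widetilde f$ is a flipping contraction, and its flip is a smooth divisor $Y^+\subset\mP^1\times\mP^3$ of bidegree $(3,2)$. The transform of $\widetilde L$ is $\sO(0,1)$, and the flipped curves are $\mP^1\times\{\qq_i\}$ for five points $\qq_i\in\mP^3$. The link ends with the quadric fibration $Y^+\to\mP^1$.
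\end{defn}

\subsection{Main result}

Let $V=\mC^5$, and let $\GA\subset\wedge^2V$ be the affine cone over $\G:=\G(2,V)$. In Section~\ref{sec:key} we define an 8-dimensional affine variety
\[
\sK\subset\GA\times\mC^5
\]
by nine quadratic forms. Let $\phi\colon\mC^n\to\GA$ be a \emph{quadratic map}, that is, a map given by quadratic forms. Substituting $\phi$ in the nine equations, we obtain a scheme
\[
X_\phi\subset\mP(1^n,2^5).
\]
If $n=3$ and $\phi^{-1}(0)=\{0\}$, then $\phi$ defines a morphism $\mP^2\to\G$. We denote by $\sF_\phi$ the pull-back of the dual of the universal subbundle. Let $M_c$ be the space of such $\phi$ with $c_2(\sF_\phi)=c$, and let $M_c^\circ\subset M_c$ be the subset where $X_\phi$ is of class $(*)$.

\begin{thm}\label{thm:main}
The prime $\mQ$-Fano $3$-folds of class $(*)$ form exactly three irreducible families. More precisely, the following hold.
\begin{enumerate}
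\item Every such $3$-fold is isomorphic to $X_\phi$ for some $\phi\in M_1^\circ\cup M_2^\circ\cup M_3^\circ$. Once its singular points are numbered, $\phi$ is unique up to $\mathrm{GL}_3$.
\item For $c=1,2,3$, the set $M_c^\circ$ is non-empty and open in the irreducible variety $M_c$. Every $X_\phi$ with $\phi\in M_c^\circ$ is prime and has topological Euler number $2c-12$. The family has $19-c$ moduli.
\item For $\phi\in M_1^\circ$, $M_2^\circ$, $M_3^\circ$, the $3$-fold $X_\phi$ is of Type $R$, $I\!R$, $Q$, respectively, with respect to each of its six singular points. The points $\qq_1,\dots,\qq_5$ are always in general position.
\item The $3$-folds of Types $R$ and $Q$ are rational, and all those of Type $I\!R$ are irrational.
\end{enumerate}
\end{thm}

When the branch quartic has only nodes, the irrationality in (4) is deduced in \cite{T2} from \cite{CPS}.

For a hyperplane $V_4\subset V$, let $\mathscr Q_{V_4}\subset\mP(1^8,2^5)$ be the 8-dimensional scheme $X_\psi$ attached to the quadratic map
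\[
\psi\colon V_4^*\oplus V_4^*\to\wedge^2V_4^*\simeq\wedge^2V_4,\qquad (a,b)\mapsto a\wedge b.
\]

\begin{cor}\label{cor:linear}
\begin{enumerate}
\item Every $3$-fold of Type $R$ or $I\!R$ satisfies the general position hypothesis in the main theorem of \cite{T2}. Part $(2\text{-}2)$ of that theorem holds for all six singular points.
\item The $3$-folds of Type $Q$ are exactly the linear sections of codimension $5$ of the schemes $\mathscr Q_{V_4}$ that have only six $1/2$-singularities.
\end{enumerate}
Thus every prime $3$-fold of class $(*)$ is a linear section of $\mathscr R$, of some $\mathscr{IR}$, or of some $\mathscr Q_{V_4}$.
\end{cor}

In particular, the configurations with four coplanar points, for which a companion paper is announced in \cite{T2}, do not arise from 3-folds of class $(*)$. Our last statement shows that primeness is needed in order to obtain $X$ from $\sK$.

\begin{thm}\label{thm:nonprime}
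A $3$-fold $X$ of class $(*)$ is isomorphic to some $X_\phi$ if and only if $\mathrm{Bs}\,|-K_X|$ is finite. Such $3$-folds form five irreducible families, parameterized by $M_0^\circ,\dots,M_4^\circ$. There is a non-prime $3$-fold of class $(*)$ whose anticanonical system has a base curve.
\end{thm}

Several ideas are borrowed. The Pfaffian equations and their unprojection, the model $\widetilde X_\phi$ of Subsection~\ref{ss:models}, and the use of the Segre cubic come from \cite{T2}, where they are applied to particular maps $\phi$. For instance, $\mathscr R$ is $X_\phi$ for $\phi(x,y)=x\wedge y$. The fibre of $\sK$ over the vertex of $\GA$ is the elliptic 6-fold point of a curve. Lekili and Polishchuk \cite{LP} showed that the corresponding moduli space of 6-pointed curves of genus one is $\G(2,5)$; see also Stevens \cite{St}. Proposition~\ref{prop:universal} is a version of their result, which we prove in the coordinates we need. The bundles in Lemma~\ref{lem:bundles} are also known; compare \cite{SU}.

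\subsection{Structure of the paper}

In Section~\ref{sec:anti} we prove that $\mathrm{Bs}\,|-K_X|$ is finite when $X$ is prime. In Section~\ref{sec:key} we construct $\sK$ and deduce that $X$ is pulled back from it. Section~\ref{sec:families} lists the resulting families and decides which are prime. The links are constructed in Section~\ref{sec:links}, and the proofs are completed in Section~\ref{sec:proof}.

\medskip\noindent\textbf{Notation and Conventions:}
\begin{itemize}
\item $\mP(\cdot)$ parameterizes one-dimensional subspaces. General position means linearly general position.
\item We fix an isomorphism $\wedge^4V\simeq V^*$ and view $m\in\wedge^2V$ as a skew-symmetric matrix $V^*\to V$. Then $m\wedge m$ is twice the vector of its signed $4\times4$ Pfaffians, and $m\cdot(m\wedge m)=0$.
\item For $0\ne p\in\GA$, we write $U_p\subset V$ for the corresponding plane and $T_p$ for the tangent space of $\GA$ at $p$. Thus $T_p^\perp=\wedge^2U_p^\perp$ consists of the skew forms whose kernel contains $U_p$.
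\item We use two facts about 3-fold flops. Birational $\mQ$-factorial terminal minimal models over a common base are connected by flops \cite[Thm.~6.38]{KoM}. A flop of a smooth 3-fold is smooth and has the same Betti numbers \cite{Ko}.
\end{itemize}

\section{\textbf{The anticanonical system}}\label{sec:anti}

The goal of this section is Proposition~\ref{prop:free}. Its proof compares the base curves of several anticanonical pencils.

\subsection{Numerical invariants}

Let $X$ be of class $(*)$, with singular points $\pp_0,\dots,\pp_5$, and put $A:=-K_X$. The Riemann--Roch formula \cite{R} and Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:RR}
h^0(nA)=\tfrac1{12}n(n+1)(2n+1)A^3+2n+1-\tfrac32\lceil n/2\rceil\qquad(n\ge0).
\end{equation}
Hence $A^3=3$, and $R(X):=\bigoplus_nH^0(nA)$ has Hilbert series
\begin{equation}\label{eq:Hilb}
\frac{1+4t^2+t^4}{(1-t)^3(1-t^2)}.
\end{equation}
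By vanishing and Serre duality, $R(X)$ is Gorenstein.

Let $\pi\colon Z\to X$ be the blow-up of the six points. The 3-fold $Z$ is smooth, and each exceptional divisor $E_i\simeq\mP^2$ has normal bundle $\sO(-2)$. For $h:=-K_Z=\pi^*A-\frac12\sum E_i$ we have
\[
H^0(h)=H^0(A),\qquad h|_{E_i}=\sO(1),\qquad h^3=0.
\]
Since $A$ is ample, every curve $\Gamma\not\subset\bigcup E_i$ satisfies
\begin{equation}\label{eq:ample}
\textstyle\sum_iE_i\cdot\Gamma>-2h\cdot\Gamma.
\end{equation}

\emph{Until the end of Subsection~\ref{ss:free} we assume that $X$ is prime.} Then every member of $|A|$ is a prime divisor. We need the following result.

\begin{thm}[{\cite[Part I, Thm.~4.1 and Prop.~4.2]{T1}}]\label{thm:nef}
Consider a prime $\mQ$-Fano $3$-fold with only $1/2$-singularities, with $h^0(-K)\ge1$ and $(-K)^3\ge1$. Its blow-up at any one singular point has nef and big anticanonical divisor.
\end{thm}

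\begin{lem}\label{lem:one}
For each $i$, at most one member of $|h|$ contains $E_i$.
\end{lem}

\begin{proof}
Let $H$ and $E$ be the anticanonical and exceptional divisors of the blow-up of $\pp_i$ alone. Then $H^3=5/2$, $H^2E=1$ and $HE^2=-2$. Two members containing $E_i$ would give distinct prime divisors of classes $H-kE$ and $H-k'E$ with $k,k'\ge1$. But
\[
H(H-kE)(H-k'E)=\tfrac52-k-k'-2kk'<0,
\]
which contradicts Theorem~\ref{thm:nef}.
\end{proof}

If such a member exists, we call $i$ \emph{special} and denote the member by $S_i$. If $i$ is not special, then $H^0(h)\to H^0(\sO_{E_i}(1))$ is bijective, so $|h|$ has no base point on $E_i$.

\subsection{Anticanonical pencils}

By Lemma~\ref{lem:one}, two members of $|h|$ have no common component. So the base scheme $D$ of a pencil $\Lambda\subset|h|$ is a local complete intersection curve, with
\[
\omega_D=h|_D,\qquad h\cdot D=0,\qquad E_i\cdot D=1.
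\]
The set $\pi(D)$ contains all six singular points. It is connected, being the support of an ample divisor on an irreducible surface.

If $i$ is special and $S_i\in\Lambda$, then $D\cap E_i$ is a line $\ell_i$. Otherwise $D$ meets $E_i$ transversally in one smooth point of $D$. For general $\Lambda$ the second case holds for every $i$, so $D$ itself is connected. It also follows that no base curve of $|h|$ lies in $E_i$, and that at most one base curve meets $E_i$.

Let $\Gamma$ be a component of $D$ of multiplicity one, and let $D'$ be the residual curve. Adjunction gives
\begin{equation}\label{eq:adj}
h\cdot\Gamma=2p_a(\Gamma)-2+\operatorname{length}(\Gamma\cap D').
\end{equation}
Call an irreducible curve $\Gamma$ \emph{negative} if $h\cdot\Gamma<0$, and put $I(\Gamma):=\{i\mid\Gamma\cap E_i\ne\emptyset\}$.

\begin{lem}\label{lem:negative}
Let $\Gamma$ be a negative curve.
\begin{enumerate}
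\item $\Gamma\simeq\mP^1$, $h\cdot\Gamma=-1$ and $\#I(\Gamma)\ge3$. Each $i\in I(\Gamma)$ is special and satisfies $E_i\cdot\Gamma=1$.
\item If $\Gamma$ has multiplicity one in the base scheme $D$ of a pencil, then it meets exactly one other component of $D$.
\item There is at most one other negative curve $\Gamma'$. If it exists, then $\Gamma\cap\Gamma'=\emptyset$, and $I(\Gamma)$, $I(\Gamma')$ partition $\{0,\dots,5\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The curve $\Gamma$ is a base curve of $|h|$. Take a general pencil. Then $E_i\cdot\Gamma\le E_i\cdot D=1$, so $\#I(\Gamma)\ge3$ by \eqref{eq:ample}, and $\Gamma$ has multiplicity one in $D$. Since $D$ is connected and $D\ne\Gamma$, the length in \eqref{eq:adj} is positive. Hence $p_a(\Gamma)=0$ and $h\cdot\Gamma=-1$.

(2). By (1) and \eqref{eq:adj}, $\Gamma\cap D'$ is a reduced point. Near it, write $\Gamma=\{u=v=0\}$ and $D=\{au+bv=a'u+b'v=0\}$. The scheme $\Gamma\cap D'$ is cut out on $\Gamma$ by $\delta=ab'-a'b$, so $\delta|_\Gamma$ has a simple zero. Hence one of the four coefficients, say $a$, is a unit. Then $D$ is the curve $v\delta=0$ on the smooth surface $au+bv=0$, and it has an ordinary node.

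(3). The sets $I(\Gamma)$ of distinct negative curves are disjoint, which gives everything except $\Gamma\cap\Gamma'=\emptyset$. Suppose that the two curves meet. By (2) and connectedness, $D=\Gamma+\Gamma'$ for a general pencil. This contradicts $h\cdot D=0$.
\end{proof}

\subsection{The base locus}\label{ss:free}

\begin{lem}\label{lem:hnef}
The divisor $h$ is nef.
\end{lem}

\begin{proof}
Suppose that negative curves exist. For any pencil $\Lambda$, write the cycle of $D$ as
\[
\sum_{\Gamma\text{ negative}}\mu_\Gamma\Gamma+\sum_ik_i\ell_i+\Theta,
\]
where no component of $\Theta$ is negative or lies in some $E_i$. Here $\mu_\Gamma\ge1$, and $k_i>0$ exactly when $i$ is special and $S_i\in\Lambda$. Put $\kappa_\Gamma:=\sum_{i\in I(\Gamma)}k_i$. The equalities $h\cdot D=0$ and $E_i\cdot D=1$ become
\begin{gather}
\sum_\Gamma(\kappa_\Gamma-\mu_\Gamma)+\sum_{j\notin\bigcup I(\Gamma)}k_j+h\cdot\Theta=0,\label{eq:a}\\
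2k_i=\mu_\Gamma-1+E_i\cdot\Theta\qquad(i\in I(\Gamma)).\label{eq:b}
\end{gather}
By \eqref{eq:b}, $\kappa_\Gamma\ge\#I(\Gamma)\cdot\lfloor\mu_\Gamma/2\rfloor$. This gives:

\begin{itemize}
\item[$(\dagger)$] If $\mu_\Gamma\ge2$, then $\kappa_\Gamma\ge\mu_\Gamma$. Equality forces $\mu_\Gamma=\#I(\Gamma)=3$ and $E_i\cdot\Theta=0$ for all $i\in I(\Gamma)$.
\end{itemize}
In particular, $\kappa_\Gamma\ge\mu_\Gamma$ whenever $\kappa_\Gamma>0$.

\smallskip\noindent\emph{Step 1. Every base curve of $|h|$ is negative.}
Any two members of $|h|$ lie in a pencil, and there are at most two negative curves. So we can choose $\Lambda$ with $\kappa_\Gamma>0$ for every negative $\Gamma$. For such a pencil all terms of \eqref{eq:a} are non-negative, and hence zero.

Suppose that a special index $j$ lies outside $\bigcup I(\Gamma)$. Then there is only one negative curve, so we could also require $S_j\in\Lambda$. This contradicts $k_j=0$. Thus all special indices lie in $\bigcup I(\Gamma)$.

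A base curve that is not negative is a component of $\Theta$, so it has $h$-degree zero. By \eqref{eq:ample} it meets some $E_j$. Then $j$ is special, so $E_j$ also meets a negative curve. This is impossible, since $E_j$ meets at most one base curve.

\smallskip\noindent\emph{Step 2. The contradiction.}
Fix a negative curve $\Gamma$, and now choose $\Lambda$ containing $S_i$ and $S_j$ for two distinct $i,j\in I(\Gamma)$. The curve $\Gamma$ meets both $\ell_i$ and $\ell_j$, so $\mu_\Gamma\ge2$ by Lemma~\ref{lem:negative}(2). By Step 1, a general member of $|h|$ contains no component of $\Theta$. Hence $h\cdot\Theta$ is at least the number of points of $\Theta$ that lie on negative curves.

Suppose that there is a second negative curve $\Gamma'$ and that $\kappa_{\Gamma'}<\mu_{\Gamma'}$. Then $\mu_{\Gamma'}=1$ and $\kappa_{\Gamma'}=0$. By Lemma~\ref{lem:negative}(2),(3), $\Gamma'$ meets $\Theta$, and this point compensates for the term $\kappa_{\Gamma'}-\mu_{\Gamma'}=-1$. So in all cases \eqref{eq:a} gives
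\[
0\ge(\kappa_\Gamma-\mu_\Gamma)+\#(\Theta\cap\Gamma).
\]
By $(\dagger)$, we have $\#I(\Gamma)=3$, and $\Theta$ is disjoint from $\Gamma$ and from the $E_i$ with $i\in I(\Gamma)$. Therefore $\pi(\Gamma)$ is a connected component of $\pi(D)$ containing only three singular points. This contradicts the connectedness of $\pi(D)$.
\end{proof}

\begin{prop}\label{prop:free}
If $X$ is prime, then $|h|$ is free. Thus $\mathrm{Bs}\,|-K_X|=\{\pp_0,\dots,\pp_5\}$.
\end{prop}

\begin{proof}
Let $x_1,x_2,x_3$ be a general basis of $H^0(h)$, and let $D=\{x_1=x_2=0\}$. By Lemma~\ref{lem:hnef}, each component of $D$ has $h$-degree zero. It therefore meets some $E_i$, and so has multiplicity one. Thus $D$ is reduced and connected, and $x_3|_D$ vanishes either nowhere or identically. The Koszul complex and $H^1(K_Z)=0$ give $H^0(\mathcal I_D(h))=\langle x_1,x_2\rangle$, which excludes the second case.
\end{proof}

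\subsection{A non-prime example}\label{ss:example}

Give the variables $t_0,t_1,v,y_1,y_2,z,u$ the bidegrees
\[
(1,0),\ (1,0),\ (0,1),\ (0,2),\ (0,2),\ (0,3),\ (1,1).
\]
In the open set where $(t_0,t_1)\ne0$ and $(v,y_1,y_2,z)\ne0$, consider the equations
\[
z^2=f(y_1,y_2,v^2),\qquad u^2=g_1(t)y_1+g_2(t)y_2+g_3(t)v^2.
\]
Here $f$ is a general cubic form and the $g_i$ are general binary quadratic forms. This variety is smooth by Bertini's theorem. Its quotient $X$ by $(\mC^*)^2$ is a double cover of $\mP^1\times S$, where $S\subset\mP(1,2,2,3)$ is the sextic given by the first equation.

Non-trivial stabilizers occur only on $u=v=z=0$, and they have order two. This locus gives $3\cdot2=6$ points of $X$, which are therefore $1/2$-singularities. By adjunction $-K_X=\sO(1,1)$. It is ample, and $(-K_X)^3=2\cdot3\cdot\frac12=3$. By \eqref{eq:RR}, $X$ is of class $(*)$. The basis $t_0v,t_1v,u$ of $H^0(-K_X)$ vanishes on the curve $u=v=0$.

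\section{\textbf{The key variety $\sK$}}\label{sec:key}

We construct $\sK$ in Subsection~\ref{ss:unproj}, prove its universal property in Subsection~\ref{ss:univ}, and locate its singularities in Subsection~\ref{ss:sing}.

\subsection{The setting}

Fix a 4-dimensional subspace $L\subset\wedge^2V$ such that $\mP(L)$ meets $\G$ transversally in five points $\qq_1,\dots,\qq_5$. These points are in general position \cite[\S4.2.3]{T2}. We write $r$ for a point of $L$, and give its coordinates $r_1,\dots,r_4$ degree two.

The coordinate ring of the five points is $R_5=\mC[r]/(r\wedge r)$. It is Gorenstein, with canonical module $R_5(2)$. The five entries of $r\wedge r$ are linearly independent, and the rows of the matrix $r$ generate their syzygies \cite{BE}.

\subsection{Constructing $\sK$ via unprojection}\label{ss:unproj}

We treat two cases together. In the first, $\sfB=\mC[x_1,\dots,x_n]$ with $\deg x_i=1$, and $\phi\colon\mC^n\to\GA$ is a quadratic map. In the second, $\sfB=\mC[\GA]$ is generated in degree two, and $\phi$ is the identity. Put
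\[
\overline R_\phi:=\sfB[r]/(2\phi\wedge r+r\wedge r),\qquad J:=(r_1,\dots,r_4)\subset\overline R_\phi.
\]
Since $\phi\wedge\phi=0$, the relations are the Pfaffians of $\phi+r$. Their Buchsbaum--Eisenbud complex restricts to the resolution of $R_5$ over the origin. Hence $\overline R_\phi$ is Gorenstein and free over $\sfB$. Moreover $\overline R_\phi/J=\sfB$, and duality gives
\begin{equation}\label{eq:Hom}
\operatorname{Hom}(J,\overline R_\phi)/\overline R_\phi\simeq\operatorname{Ext}^1_{\overline R_\phi}(\sfB,\overline R_\phi)\simeq\sfB(-2).
\end{equation}
Let $\sigma\colon J\to\overline R_\phi$ be a homomorphism of degree two representing a generator. Put $g_i:=\sigma(r_i)$ and
\[
R_\phi:=\overline R_\phi[s]/(sr_1-g_1,\dots,sr_4-g_4),\qquad\deg s=2.
\]
This is the Kustin--Miller unprojection of a Gorenstein subscheme of codimension one in a Gorenstein scheme. By \cite[Thm.~1.5]{PR} it is Gorenstein, of dimension $\dim\sfB+1$. A different choice of $\sigma$ only changes the coordinate $s$.

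Up to sign, the $g_i$ are the entries of the last map in a morphism from the Buchsbaum--Eisenbud complex to the Koszul complex of $r$ \cite{KM,P}. In particular the construction commutes with substitution in $\phi$.

\begin{defn}
We set $\sK:=\operatorname{Spec}R_{\rm id}$. For a quadratic map $\phi$, we set $X_\phi:=\operatorname{Proj}R_\phi$ and $\overline X_\phi:=\operatorname{Proj}\overline R_\phi$.
\end{defn}

The nine equations of $\sK$ in $\GA\times L\times\mC$ are thus
\[
2p\wedge r+r\wedge r=0,\qquad sr_i=g_i(p,r)\quad(1\le i\le4).
\]
For $p=x\wedge y$ and a particular $L$, they are written out in terms of Pl\"ucker coordinates as $RF_1,\dots,RF_9$ in \cite{T2}. We will not need their coefficients.

\subsection{The universal property}\label{ss:univ}

Let $R_6$ be the coordinate ring, generated in degree two, of six points $\pp_0,\dots,\pp_5\in\mP^4$ in general position. Choose coordinates $(r,s)\in L\times\mC$ so that $\pp_0$ is the $s$-point and $\pp_i$ projects to $\qq_i$. The ideal of the six points is generated by nine quadrics. None of them involves $s^2$, and those not involving $s$ are spanned by the entries of $r\wedge r$. So the other four can be taken of the form $sr_i-(\text{a quadric in }r)$.

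\begin{prop}\label{prop:universal}
Let $\sfB=\mC[x_1,\dots,x_n]$ with $n\ge0$. Let $R$ be a non-negatively graded $\sfB$-algebra, free over $\sfB$, with $R/(x)\simeq R_6$. Then $R\simeq R_\phi$ for some quadratic map $\phi\colon\mC^n\to\GA$.
\end{prop}

\begin{proof}
\emph{Step 1. The shape of the equations.}
By flatness, $R$ is the quotient of $\sfB[r,s]$ by homogeneous lifts of the nine quadrics, and all their syzygies lift. After adding quadratic forms in $x$ to the $r_i$, we may write the lifts as
\[
sr_i-g_i(x,r)\quad(1\le i\le4),\qquad f(x,r)+s\,e(x).
\]
Here $f$ and $e$ take values in $V^*$, the map $e$ is quadratic, and $f(0,r)=r\wedge r$.

The slice $\{s=1\}$ of $\operatorname{Spec}R$ is \'etale over $\mC^n$ at $x=r=0$. So there $r$ is a power series in $x$, and the first four equations show that
\begin{equation}\label{eq:order}
r=O(|x|^4).
\end{equation}
Substitute this series in the last five equations. The terms of order two give $e=0$, and those of order four give $f(x,0)=0$.

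\smallskip\noindent\emph{Step 2. The entries of $f$ are Pfaffians.}
Lift a linear syzygy of $r\wedge r$ to a syzygy of the nine equations. The coefficient of $sr_i-g_i$ is then a quadratic form $b_i(x)$, and the other coefficients do not involve $s$. The terms containing $s$ give $\sum b_ir_i=0$, so all $b_i$ vanish. Thus the syzygies of $r\wedge r$ lift to syzygies of $f$. Hence $\overline R:=\sfB[r]/(f)$ is free over $\sfB$, and it is Gorenstein of codimension three with the same graded Betti numbers as $R_5$.

By \cite{BE}, after a constant change of basis, there is a skew-symmetric matrix $m$ with entries of degree two such that $m\wedge m$ is a non-zero constant multiple of $f$. The rows of $m|_{x=0}$ are linear syzygies of $r\wedge r$, so $m|_{x=0}=Tr$ for a constant matrix $T$. Skew-symmetry gives $Tr=r\,{}^tT$. Hence ${}^tT(r\wedge r)$ lies in the kernel of $r$, which for general $r$ is spanned by $r\wedge r$. The vectors $r\wedge r$ form an irreducible set spanning $V^*$, so $T$ is a scalar.

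After rescaling $m$ we therefore have $m=r+\phi(x)$ and $f=m\wedge m$. By Step 1, $\phi\wedge\phi=f(x,0)=0$. So $\phi$ maps to $\GA$, and $\overline R=\overline R_\phi$.

\smallskip\noindent\emph{Step 3. The unprojection.}
The map $\overline R\to R$ of graded free $\sfB$-modules is injective modulo $(x)$, hence injective. So multiplication by $s$ defines a homomorphism $J\to\overline R$ with $r_i\mapsto g_i$. It is not multiplication by an element of $\overline R$. Otherwise, setting $x=0$, we would get a hyperplane through $\pp_1,\dots,\pp_5$. It therefore generates \eqref{eq:Hom}, and $R=R_\phi$.
\end{proof}

The case $n=0$ shows that $R_\phi/(x)\simeq R_6$ for every $\phi$. As $R_\phi$ is Gorenstein of dimension $n+1$, the $x_i$ form a regular sequence, and the canonical module is $R_\phi(2-n)$. Moreover $\operatorname{Spec}R_\phi\to\mC^n$ is smooth along the six punctured lines over the origin. Hence $X_\phi\cap\{x=0\}$ consists of six numbered $1/2$-singularities $\pp_0,\dots,\pp_5$, and the $x_i$ are orbifold coordinates at each of them.

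\begin{cor}\label{cor:pullback}
\begin{enumerate}
\item Let $n=3$, and suppose that $X_\phi$ is smooth outside the $\pp_i$. Then $X_\phi$ is of class $(*)$, $R(X_\phi)=R_\phi$, and $\phi^{-1}(0)=\{0\}$.
\item Let $X$ be of class $(*)$, with numbered singular points and with $\mathrm{Bs}\,|-K_X|$ finite. Then $X\simeq X_\phi$, compatibly with the numberings, for some $\phi$ which is unique up to $\mathrm{GL}_3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1). The cone $\operatorname{Spec}R_\phi$ is Gorenstein and smooth outside the vertex, hence normal. The group $\mC^*$ acts freely outside six lines, and the canonical module is $R_\phi(-1)$. This proves the first two claims. Suppose that $\phi(x)=0$ for some $x\ne0$. The nine equations are quadratic forms in $(\phi,r,s)$, so they all vanish to order at least two at $(x,0,0)$. This contradicts smoothness.

(2). A basis $x_1,x_2,x_3$ of $H^0(A)$ is a regular sequence in $R(X)$. By \eqref{eq:Hilb}, the Gorenstein ring $R':=R(X)/(x)$ is zero in odd degrees, and has dimensions $1,5,6,6,\dots$ in degrees $0,2,4,6,\dots$. Restriction to the singular points gives a map
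\[
R'\to\textstyle\bigoplus_{i=0}^5\mC[t_i],\qquad\deg t_i=2.
\]
In large degrees it is surjective, hence bijective. Since $R'$ is Cohen--Macaulay, it is injective.

So $R'$ is a reduced curve singularity with $\delta$-invariant $5+1=6$. As it is Gorenstein, its conductor has colength $12$ in the normalization. The conductor contains all elements of degree at least four, and these already have colength 12. Consequently no $t_i$ lies in $R'$. In other words, the six points defined by $R'_2$ are in general position. Comparing Hilbert functions gives $R'\simeq R_6$, and Proposition~\ref{prop:universal} applies.

For uniqueness, an isomorphism $X_\phi\simeq X_{\phi'}$ preserving the numberings induces a graded isomorphism of rings, which is a scalar on the generators of $R_6$. Using the $\mC^*$-action and then $\mathrm{GL}_3$, we may assume that it is the identity on $R_6$ and fixes $x$. By \eqref{eq:order} it also fixes $r$. So $\phi$ and $\phi'$ give the same vector $f$ of relations among $x$ and $r$. Then $(\phi-\phi')\cdot f=0$, and the terms quadratic in $r$ give $\phi=\phi'$.
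\end{proof}

\subsection{Singularities of $\sK$}\label{ss:sing}

\begin{prop}\label{prop:sing}
There is a finite set $\Phi\subset\G$ such that $\sK$ is smooth at every point $(p,r,s)$ with $p\ne0$ and $[p]\notin\Phi$.
\end{prop}

\begin{proof}
We first observe:
\begin{equation}\label{eq:trans}
\text{if $\eta\in L^\perp\subset\wedge^2V^*$ has rank two, then $L\cap\wedge^2\ker\eta=0$.}
\end{equation}
Indeed, $\ker\eta$ has dimension three, so a non-zero $r$ in the intersection is decomposable. Then $[r]$ is one of the $\qq_i$ and $\eta$ annihilates $L+T_r$, contrary to transversality.

Statement \eqref{eq:trans} says that the intersection $\mathsf D:=\G(2,V^*)\cap\mP(L^\perp)$ is transversal. So $\mathsf D$ is a smooth quintic del Pezzo surface. The corank of
\[
\alpha_p\colon L\to\wedge^2V/T_p\simeq\mC^3
\]
is $\dim(\wedge^2U_p^\perp\cap L^\perp)$. If it is at least two, then $U_p$ is the common kernel of the forms on one of the ten lines of $\mathsf D$. Let $\Phi$ consist of these points $[p]$ and the $\qq_i$. Assume that $[p]\notin\Phi$, and put $\overline\sK:=\operatorname{Spec}\overline R_{\rm id}$.

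\smallskip\noindent\emph{Case $r\ne0$.}
Here $\sK\to\overline\sK$ is a local isomorphism. Setting $p'=p+r$, which is non-zero, we identify $\overline\sK$ with $\GA\times_{\wedge^2V/L}\GA$. This is smooth at $(p,p')$ unless a non-zero form $\eta$ annihilates $T_p+T_{p'}+L$. Such a form would have rank two, with kernel containing $U_p+U_{p'}$. Then $r\in\wedge^2\ker\eta$, contrary to \eqref{eq:trans}.

\smallskip\noindent\emph{Case $r=0$.}
Near $(p,0)$, the scheme $\overline\sK$ is cut out in $\GA\times L$ by three equations. They vanish on $r=0$, and their linear part in $r$ is $\alpha_p$. If $\alpha_p$ is surjective, then $J$ is locally principal. Some $g_i$ is then a unit, and $\sK$ has no point over $(p,0)$.

Suppose that $\alpha_p$ has corank one. Eliminating two of the $r_i$, we get locally
\[
\overline\sK=\{ua+vb=0\}\subset\GA\times\mC^2,\qquad J=(u,v),
\]
and the degeneracy scheme of $\alpha$ is $\{u=v=a=b=0\}$. Near $p$, this scheme is the cone over an open subset of
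\[
\{([p],[\eta])\in\G\times\mathsf D\mid U_p\subset\ker\eta\},
\]
which is a $\mP^2$-bundle over $\mathsf D$. So it is smooth of codimension two in $\GA$, and $u,v,a,b$ are part of a coordinate system. The module $\operatorname{Hom}(J,\sO)/\sO$ is locally generated by $u\mapsto b$, $v\mapsto-a$. Hence $\sK$ is locally $\{su=b,\ sv=-a\}$, which is smooth.
\end{proof}

In particular the connected Gorenstein scheme $\sK$ is regular in codimension one, so it is a normal variety.

\section{\textbf{The five families}}\label{sec:families}

We first list the possible maps $\phi$. We then compute the topology of $X_\phi$ on a birational model lying over the Segre cubic.

\subsection{Quadratic morphisms $\mP^2\to\G(2,5)$}

\begin{lem}\label{lem:bundles}
The space $M_c$ is non-empty exactly for $0\le c\le4$. It is then irreducible of dimension $28-c$, and the bundle $\sF=\sF_\phi$ is as follows:
\[
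\begin{array}{ll}
c=0:&\sF\simeq\sO\oplus\sO(2),\\
c=1:&\sF\simeq\sO(1)^{\oplus2},\\
c=2:&0\to\sO(-1)\to\sO^{\oplus2}\oplus\sO(1)\to\sF\to0,\\
c=3:&0\to\sO(-1)^{\oplus2}\to\sO^{\oplus4}\to\sF\to0,\\
c=4:&0\to\sO(-2)\to\sO^{\oplus3}\to\sF\to0.
\end{array}
\]
If $\sF$ is generated by three sections, then $c=4$.
\end{lem}

\begin{proof}
The bundle $\sF$ is globally generated with $c_1=2$. A general section gives $0\to\sO\to\sF\to\mathcal I(2)\to0$, where $\mathcal I$ is the ideal of $c$ reduced points. These points are cut out by conics, so $c\le4$ and no three are collinear. Lifting the minimal resolution of $\mathcal I(2)$ gives the list. For $c=1$, local freeness makes a summand $\sO$ cancel. If three sections generate $\sF$, the kernel is $\sO(-2)$, so $c=4$.

Conversely, general matrices of these shapes define globally generated bundles of rank two, and four general sections generate such a bundle. Up to a scalar, a point of $M_c$ is given by such a matrix and five generating sections, which lift to the middle term. These data range over an open subset of an affine space, so $M_c$ is irreducible.

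The list gives $H^1(\sF)=H^2(\sF)=0$ and $h^0(\sF)=7-c$. Restriction to lines gives $H^0(\mathcal End\,\sF(-3))=0$, hence $H^2(\mathcal End\,\sF)=0$. By the sequence
\[
0\to\mathcal End\,\sF\to\sF^{\oplus5}\to\phi^*T_\G\to0,
\]
the bundle $\phi^*T_\G$ has no higher cohomology. So the space of morphisms is smooth of dimension $5(7-c)-(8-4c)=27-c$. The scalar adds one.
\end{proof}

\begin{prop}\label{prop:exist}
For $0\le c\le4$, the set $M_c^\circ$ is open in $M_c$. It contains a general $\mathrm{GL}(V)$-translate of any $\phi\in M_c$.
\end{prop}

\begin{proof}
The blow-ups of the $X_\phi$ at the six points form a flat projective family over $M_c$. By Corollary~\ref{cor:pullback}(1), $M_c^\circ$ is the locus of smooth fibres, so it is open. Let $\sK^\circ:=(\sK\setminus\{p=0\})/\mC^*$. Then $X_\phi\setminus\{x=0\}=\mP^2\times_\G\sK^\circ$. A general translate of $\phi$ misses $\Phi$. For it, this fibre product is smooth by Proposition~\ref{prop:sing} and Kleiman's transversality theorem \cite{Kl}.
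\end{proof}

\subsection{Birational models via the Segre cubic}\label{ss:models}

Let $N\to\mP(L)$ be the blow-up of the $\qq_i$, with exceptional planes $\sfP_i$. Let $l$ be the pull-back of a plane, and put $\xi:=2l-\sum\sfP_i$. Then $-K_N=2\xi$ and $\xi^3=3$. The map $[r]\mapsto[r\wedge r]$ extends to the morphism
\[
\nu\colon N\to\mP(V^*)
\]
given by $|\xi|$. It is a small resolution of the Segre cubic, and it maps $\sfP_i$ isomorphically onto the plane $\mP(U_{\qq_i}^\perp)$; see \cite[\S2.1]{T2}.

For $\phi\in M_c$, let
\[
W_\phi:=\{(x,n)\in\mP^2\times N\mid\nu(n)\text{ vanishes on }U_{\phi(x)}\}.
\]
We regard it as the zero scheme of a section of $\sF\boxtimes\sO(\xi)$. Next, let $(\mC^*)^2$ act on $(L\setminus0)\times((\mC^3\oplus\mC)\setminus0)$, the coordinates $r,x,w$ having weights $(1,0),(0,1),(-1,2)$. The quotient is a $\mP(1^3,2)$-bundle over $\mP(L)$. In it we define
\[
\widetilde X_\phi:=\{2\phi(x)\wedge r+w\,r\wedge r=0\}.
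\]
The morphism $\widetilde X_\phi\to\overline X_\phi$, $(r;x,w)\mapsto(x,wr)$, is an isomorphism over the complement of the plane $\Pi:=\{r=0\}\subset\overline X_\phi$.

\begin{lem}\label{lem:same}
The schemes $\widetilde X_\phi$ and $W_\phi$ are isomorphic over $\mP(L)\setminus\{\qq_1,\dots,\qq_5\}$.
\end{lem}

\begin{proof}
Over this set, $r$ is a non-degenerate element of $\wedge^2V_r$, where $V_r$ is the kernel of $r\wedge r\in V^*$. Wedge product with $r$ gives an isomorphism of vector bundles $\wedge^2V/\wedge^2V_r\to\wedge^4V/\wedge^4V_r$, and $r\wedge r$ spans $\wedge^4V_r$. So the equations of $\widetilde X_\phi$ say that $\phi(x)\in\wedge^2V_r$, and they determine $w$. In particular $x\neq0$. Finally, $\phi(x)\in\wedge^2V_r$ is the condition $U_{\phi(x)}\subset V_r$ that defines $W_\phi$.
\end{proof}

\begin{defn}
Let $c\in\{1,2,3\}$. We call $\phi\in M_c$ \emph{regular} if
\begin{enumerate}
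\item[(i)] $W_\phi$ is a smooth 3-fold;
\item[(ii)] the inverse image of each $\sfP_i$ in $W_\phi$ is an irreducible surface;
\item[(iii)] no fibre of $W_\phi\to N$ is the whole of $\mP^2$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:W}
Let $\phi\in M_c$ be regular, and put $W=W_\phi$.
\begin{enumerate}
\item If $c=1$, then $W$ is the blow-up of $N$ along a smooth connected curve of genus $7$. The image of this curve in $\mP(L)$ has degree $12$ and non-planar triple points at the $\qq_i$.
\item If $c=2$, let $Y'\to N$ be the finite part of the Stein factorization of $W\to N$. It is a double cover branched along a smooth $B'\in|2\xi|$. The image of $B'$ is a quartic $B\subset\mP(L)$, singular exactly at the $\qq_i$, with singularities of type $A_1$ or $A_2$. Moreover $W$ is the blow-up of $Y'$ along a curve which maps isomorphically onto a smooth elliptic quartic through the $\qq_i$.
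\item If $c=3$, then $W$ is the blow-up of a smooth divisor $Y^+\subset\mP^1\times\mP(L)$ of bidegree $(3,2)$ along the five curves $\mP^1\times\{\qq_i\}$. The map $Y^+\to\mP(L)$ is finite outside these curves.
\end{enumerate}
\end{prop}

\begin{proof}
By (iii), the maps $\nu$ and $V^*\to H^0(\sF)$ define a morphism $N\to\mP(H^0(\sF))$, which pulls $\sO(1)$ back to $\xi$. The scheme $W$ is the pull-back of the universal zero scheme $\mathsf I\subset\mP^2\times\mP(H^0(\sF))$.

We use the following consequence of the Jacobian criterion. Let $T$ have pure dimension three, let $a,b$ be functions on $T$, and suppose that $\{at_0+bt_1=0\}\subset T\times\mP^1$ is a smooth 3-fold. Then $T$ is smooth, $\{a=b=0\}$ is a smooth curve or is empty, and the 3-fold is the blow-up along it.

(1). Here $\mP(H^0(\sF))$ is the space of $2\times3$ matrices, and $\mathsf I$ is its blow-up along the locus of rank one. So $W$ is the blow-up of a smooth curve $C'\subset N$, with resolution
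\[
0\to\sO(-3\xi)^{\oplus2}\to\sO(-2\xi)^{\oplus3}\to\mathcal I_{C'}\to0.
\]
By vanishing and duality, $C'$ is connected of genus $2h^0(\xi)-3=7$. Its class is $3\xi^2$, so $l\cdot C'=12$ and $\sfP_i\cdot C'=3$. The scheme $C'\cap\sfP_i$ has length three and is cut out by conics, so it does not lie on a line. Hence the image of $C'$ has a non-planar triple point at $\qq_i$.

(2). After a change of coordinates, the matrix defining $\sF$ is $(x_1,x_2,x_3^2)$. A section $(a_1,a_2,\sum b_ix_i)$ vanishes at $x$ if and only if it equals $\tau(x_1,x_2,x_3^2)$ there for some $\tau$. Putting $y=\tau x_3$, we see that $\mathsf I$ is the blow-up of the smooth quadric
\[
y^2-b_3y=a_1b_1+a_2b_2
\]
along the plane $a_1=a_2=y=0$. This quadric is a double cover of $\mP(H^0(\sF))$. By the criterion above, its pull-back $Y'$ is smooth, and $W$ is the blow-up of a smooth curve $C'\subset Y'$.

The branch divisor $B'$ is smooth. It is connected because $\xi$ is nef and big, so it contains no $\sfP_i$. Thus $B$ is smooth outside the $\qq_i$, and has at each $\qq_i$ a double point resolved by one blow-up. Such a point is of type $A_1$ or $A_2$.

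The curve $C'$ maps isomorphically onto $\{a_1=a_2=0\}\subset N$, a complete intersection of two members of $|\xi|$. This curve is connected with trivial canonical class. Its degree is $l\cdot\xi^2=4$, and it meets each $\sfP_i$ in $\sfP_i\cdot\xi^2=1$ point. So it maps isomorphically onto its image in $\mP(L)$.

(3). The resolution of $\sF$ is given by a pencil of $4\times3$ matrices of constant rank three. By Kronecker's normal form, the map $\mathsf I=\mP^1\times\mP^2\to\mP^3$ is the multiplication of binary linear and quadratic forms. So $\mathsf I$ is also the variety of binary cubics with a marked root. Hence
\[
W=\Big\{\sum_{j=0}^3t_0^{3-j}t_1^jQ_j=0\Big\}\subset\mP^1\times N,\qquad Q_j\in H^0(\xi).
\]
Let $Y^+\subset\mP^1\times\mP(L)$ be given by the same equation. The divisor $W\cap(\mP^1\times\sfP_i)$ has bidegree $(3,1)$, so by (ii) it contains no plane $\{t\}\times\sfP_i$. Thus every fibre of $Y^+\to\mP^1$ is smooth at $\qq_i$. It follows that $Y^+$ is smooth and that $W$ is the stated blow-up. The last claim follows from (iii).
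\end{proof}

\subsection{Euler numbers and Picard numbers}

\begin{prop}\label{prop:rho}
Let $\phi\in M_c^\circ$. Then $X_\phi$ has Euler number $2c-12$, and it is prime if and only if $c\in\{1,2,3\}$.
\end{prop}

\begin{proof}
The resolutions $Z$ form a smooth projective family over the connected base $M_c^\circ$, and $\rho(Z)=b_2(Z)$. So to compute the Euler and Picard numbers we may replace $\phi$ by a general translate.

The incidence variety $\{([p],n)\mid\nu(n)|_{U_p}=0\}\subset\G\times N$ is a $\G(2,4)$-bundle over $N$. By \cite{Kl}, its pull-back $W=W_\phi$ is smooth of dimension three. The fibres of $W\to\mP^2$ are inverse images of plane sections of the Segre cubic. They are connected, so $W$ is irreducible.

The rational map $X_\phi\dashrightarrow\mP(L)$ sends $\pp_i$ to $\qq_i$ for $i\ge1$. It is therefore not constant, and $r\wedge r\not\equiv0$ on $X_\phi$. By Lemma~\ref{lem:same}, $W$ and $Z$ are birational over $\mP^2$. On both of them, $-K$ is the pull-back $h$ of a line. So they are connected by flops, and they have the same Euler and Picard numbers.

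On $N$ we have $\xi\cdot c_2(N)=12$ and $c_3(N)=14$. The class of $W$ is $ch^2+2h\xi+\xi^2$. Hence on $W$
\[
h^2\xi=3,\quad h\xi^2=6,\quad\xi^3=3c,\quad h\,c_2(N)=24,\quad\xi\,c_2(N)=12c,\quad c_3(N)=14c.
\]
The total Chern class of $W$ is
\[
\frac{(1+h)^3\,(1+2\xi+c_2(N)+c_3(N))}{1+(2h+2\xi)+(ch^2+2h\xi+\xi^2)}.
\]
This gives $c_2(W)=(1-c)h^2+2h\xi-\xi^2+c_2(N)$ and $c_3(W)=(90+14c)-(78+12c)-12=2c$. Contracting the six planes of $Z$ lowers the Euler number by 12.

We now compute $\rho(W)=\rho(X_\phi)+6$.

If $c=0$, the summand $\sO$ of $\sF$ cuts out a smooth cubic surface $S\in|\xi|$. Then $W$ is an ample divisor of class $2h+\xi$ in $\mP^2\times S$, so $\rho(W)=8$.

If $c=4$, then $\phi$ is a finite map onto $\G(2,V_3)$ for a general 3-dimensional $V_3\subset V=H^0(\xi)$. So $W$ is a finite cover of the blow-up of $N$ at the three base points of the net $V_3$. Hence $\rho(W)\ge9$.

Let $c\in\{1,2,3\}$. We check that the general translate is regular. By Lemma~\ref{lem:bundles}, the kernel of $V^*\to H^0(\sF)$ has dimension at most one. Its projectivization therefore misses the Segre cubic, which gives (iii). The inverse image of $\sfP_i$ is defined by two equations in $\mP^2\times\sfP_i$, so its components have dimension at least two. Its fibre over $x\in\mP^2$ is a point unless $U_{\phi(x)}\cap U_{\qq_i}\ne0$. This happens for finitely many $x$, and the fibre is then a line. This gives (ii).

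Now apply Proposition~\ref{prop:W}. For $c=1$ we get $\rho(W)=\rho(N)+1=7$. For $c=3$ the Lefschetz theorem gives $\rho(Y^+)=2$, so $\rho(W)=7$. For $c=2$, the divisor $B'$ comes from a general translate of a quadric of rank at least three in $\mP(V^*)$. It cuts a smooth conic on each $\sfP_i$, so $B$ has five nodes. A nodal quartic double solid with at most five nodes is $\mQ$-factorial (see \cite[\S1]{CPS}). Hence $\rho(Y')=6$ and $\rho(W)=7$.

Finally, suppose that $\rho(X_\phi)=1$ and that $A\equiv dA'$ for a Weil divisor $A'$ and a positive integer $d$. Since $2A'$ is Cartier and the singularities are isolated, $2A'^3=6/d^3$ is an integer. Thus $d=1$, and $X_\phi$ is prime.
\end{proof}

\section{\textbf{The Sarkisov links}}\label{sec:links}

In this section $\phi$ is an arbitrary point of $M_c^\circ$ with $c\in\{1,2,3\}$, and we drop the subscript $\phi$. By Proposition~\ref{prop:rho}, $X$ is prime. We construct the link from $\pp_0$ and show that $\phi$ is regular.

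\subsection{Preliminary result}

\begin{lem}\label{lem:flop}
Let $g\colon T\to\overline T$ be a projective birational morphism from a smooth $3$-fold to a normal Gorenstein $3$-fold, contracting no divisor. Let $E\subset T$ be a $g$-ample divisor which maps isomorphically onto a smooth surface $\overline E$. Then $T^+:=\operatorname{Proj}\operatorname{Sym}\mathcal I_{\overline E}$ is the flop of $g$. It is smooth, and the inverse image of $\overline E$ in $T^+$ is the strict transform of $E$.
\end{lem}

\begin{proof}
The 3-fold $\overline T$ is Gorenstein and terminal, so it has isolated hypersurface singularities. They lie on $\overline E$. Near one of them write $\overline T=\{ua+vb=0\}$ and $\overline E=\{u=v=0\}$. Then
\[
T^+=\{ut_1-vt_0=at_0+bt_1=0\}\subset\mC^4\times\mP^1.
\]
This is a complete intersection, isomorphic to $\overline T$ outside one curve. So $T^+$ is normal and small over $\overline T$. The inverse image of $\overline E$ is a Cartier divisor whose negative is relatively ample. Hence $T^+$ is the flop, which is smooth by \cite[Thm.~2.4]{Ko}.
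\end{proof}

To apply the lemma we use the following description. Suppose that $\overline E$ is cut out in a smooth ambient space by coordinates $y_k$, and that $\overline T$ has equations $\sum_ka_{jk}y_k=0$. Then $T^+$ is given by $y_kt_m=y_mt_k$ and $\sum_ka_{jk}t_k=0$.

\subsection{The flop $\widehat X\dashrightarrow\widetilde X$}

Let $\widehat X\to X$ be the blow-up of $\pp_0$, with exceptional divisor $E$.

\begin{prop}\label{prop:flop}
The projection defines a flopping contraction $\widehat X\to\overline X$, and its flop is $\widetilde X$. The morphism $\lambda\colon\widetilde X\to\mP(L)$ satisfies $\lambda^*\sO(1)=\widetilde L$. Its Stein factorization gives the $K$-negative extremal contraction $\widetilde f$, which is birational. All fibres of $\lambda$ have dimension at most one.
\end{prop}

\begin{proof}
Since the $x_i$ are orbifold coordinates at $\pp_0$, the projection is a morphism $\widehat X\to\overline X$ which maps $E$ isomorphically onto $\Pi$. It is an isomorphism over $\overline X\setminus\Pi$.

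The locus $X\cap\{r=0\}\subset\mP(1^3,2)$ is the cone with vertex $\pp_0$ over the set
\[
\Delta:=\{g_1(x,0)=\dots=g_4(x,0)=0\}\subset\Pi,
\]
which is defined by quartics. If $\Delta$ were infinite, it would contain a curve of degree at most four. The cone over that curve would be a surface in $X$ of $A$-degree at most two. But every surface in the prime 3-fold $X$ has degree divisible by $A^3=3$. So $\Delta$ is finite, and no divisor is contracted.

Along $\Pi\setminus\Delta$, the relations $r_ig_j=r_jg_i$ show that $\Pi$ is Cartier, so $\overline X$ is smooth there. Thus $\overline X$ is normal, and it is Gorenstein along $\Pi$. The contracted curves are the rulings over $\Delta$, on which $E$ is positive. Lemma~\ref{lem:flop}, applied near $\Pi$, shows that $\widetilde X$ is the flop and that $E_{\widetilde X}=\{w=0\}$. The $wr_i$ are sections of $-2K_{\widetilde X}$, so $\lambda^*\sO(1)=\widetilde L$. The flop is non-trivial, because $(-2K_{\widehat X}-E)^3=-8$ while $\widetilde L$ is nef.

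Since $c>0$, every section of $\sF$ has a zero. By Lemma~\ref{lem:same}, $\lambda$ is surjective, hence generically finite. The fibre $\lambda^{-1}(\qq_i)\subset\mP(1^3,2)$ is the cone over
\[
\Sigma_i:=\{x\in\mP^2\mid U_{\phi(x)}\cap U_{\qq_i}\ne0\}.
\]
This set is non-empty. Otherwise the three-dimensional space $U_{\qq_i}^\perp$ would generate $\sF$, contrary to Lemma~\ref{lem:bundles}. So $\lambda$ contracts $K$-negative curves over each of the five points. As $\rho(\widetilde X)=2$, its Stein factorization gives $\widetilde f$.

If $\widetilde f$ contracted a divisor to a point, that divisor would be its whole exceptional locus. This is impossible, since the exceptional locus meets five different fibres.
\end{proof}

\subsection{The end of the link}

\begin{prop}\label{prop:regular}
The map $\phi$ is regular, and $\rho(W)=7$.
\end{prop}

\begin{proof}
Let $W_0\subset\mP^2\times\mP(L)$ be the zero scheme of the section of $\sF\boxtimes\sO(2)$ given by $r\wedge r$. It contains the planes $\mP^2\times\{\qq_i\}$. Outside them it agrees with $W$, and so with an open subset of $\widetilde X$ in the smooth locus. Hence $W_0$ is an irreducible local complete intersection 3-fold.

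The differential of $r\mapsto r\wedge r$ at $\qq_i$ has image $U_{\qq_i}^\perp$. So $W_0$ is smooth at $(x,\qq_i)$ for $x\notin\Sigma_i$. The sets $\Sigma_i$ are finite by Proposition~\ref{prop:flop}. Hence $W_0$ is normal.

Let $Z'$ be the blow-up of $\widetilde X$ at its five $1/2$-singularities, which are the vertices of the cones $\lambda^{-1}(\qq_i)$. It is smooth, with Picard number 7. The pair $(x,\lambda)$ defines a birational morphism $Z'\to W_0$. This morphism maps the exceptional planes isomorphically onto the planes $\mP^2\times\{\qq_i\}$. It contracts only the finitely many rulings of the cones, and the sum of the exceptional planes is positive on them.

By Lemma~\ref{lem:flop} and the description after it, $W$ is the flop of $Z'\to W_0$. This gives (i), (ii) and $\rho(W)=7$. Over $N\setminus\bigcup\sfP_i$, condition (iii) follows from Proposition~\ref{prop:flop}. Over $\sfP_i$ it holds because the inverse image of $\sfP_i$ is an irreducible surface mapping onto $\sfP_i$.
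\end{proof}

\begin{cor}\label{cor:type}
For $c=1,2,3$, the $3$-fold $X$ is of Type $R$, $I\!R$, $Q$, respectively, with respect to $\pp_0$. The five points in the definition of the type are those of $\G\cap\mP(L)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:same} and Proposition~\ref{prop:regular}, the morphism $\lambda$ is described outside the $\qq_i$ by Proposition~\ref{prop:W}. The target $Y$ of $\widetilde f$ is the normalization of $\mP(L)$ in the function field of $X$. For $c=1,2$ this gives the assertion.

Let $c=3$. Then $\widetilde X\to Y$ and $Y^+\to Y$ are small, and they are isomorphisms outside the fibres over the $\qq_i$. The divisor $K_{Y^+}=\sO(1,-2)$ is positive on $\mP^1\times\{\qq_i\}$. So $Y^+$ is the flip of $\widetilde f$.
\end{proof}

\section{\textbf{Proof of the main results}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main} (1)--(3)}

Part (1) follows from Proposition~\ref{prop:free}, Corollary~\ref{cor:pullback} and Proposition~\ref{prop:rho}.

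Part (2) follows from Lemma~\ref{lem:bundles} and Propositions~\ref{prop:exist} and~\ref{prop:rho}. Since $\phi$ is a finite map, its stabilizer in $\mathrm{GL}_3$ is finite. By the uniqueness in (1), the number of moduli is $(28-c)-9$.

For (3), let $\pp$ be any singular point of $X_\phi$, and renumber the points so that $\pp=\pp_0$. By (1), the renumbered 3-fold is $X_{\phi'}$ for some $\phi'\in M_{c'}^\circ$. Comparing Euler numbers gives $c'=c$. Now apply Corollary~\ref{cor:type} to $\phi'$. \qed

\subsection{Proof of Theorem \ref{thm:main} (4)}

A 3-fold of Type $R$ is birational to $\mP^3$. One of Type $Q$ is birational to a quadric fibration over $\mP^1$, which is rational by Tsen's theorem.

For Type $I\!R$ we use Shokurov's theorem \cite[Thm.~10.2]{Sh} (see also \cite{Pr}). Consider a conic bundle with smooth total space and relative Picard number one over a smooth projective rational surface $S$. The theorem says that the total space is irrational if the discriminant curve $\Delta_S$ satisfies $|2K_S+\Delta_S|\ne\emptyset$.

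Let $Y'\to N$ be as in Proposition~\ref{prop:W}(2). Then $\rho(Y')=6$ by Proposition~\ref{prop:regular}. Let $\mathcal T\subset V^*\otimes\sO$ be the universal subbundle on the quintic del Pezzo surface $\mathsf D\subset\G(2,V^*)$ of Subsection~\ref{ss:sing}. It has $\det\mathcal T=K_{\mathsf D}$ and $c_2(\mathcal T)=2$.

It is classical that $\mP(\mathcal T)\to\mP(V^*)$ is another small resolution of the Segre cubic. We recall why. For $z=r\wedge r\ne0$, the map $L\to\ker z$, $r'\mapsto r'\cdot z$, kills $r$, so it is not surjective. Hence some non-zero $z\wedge z'$ lies in $L^\perp$, and the image of $\mP(\mathcal T)$ is the Segre cubic. Since $c_1^2-c_2=3$, the map is birational. It is crepant because $\det\mathcal T=K_{\mathsf D}$, and so it is small.

The cover $Y'\to N$ is pulled back from a double cover of the Segre cubic, branched along a quadric section $\{b=0\}$. Let $Y''$ be the pull-back of that cover to $\mP(\mathcal T)$. Then $Y''$ is normal, and it is crepant birational and isomorphic in codimension one to $Y'$. So it is terminal, and its class group has rank $6=\rho(\mP(\mathcal T))$. Hence $Y''$ is $\mQ$-factorial. It is therefore connected to $Y'$ by flops, and so it is smooth.

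The map $Y''\to\mathsf D$ is the conic bundle $y^2=b|_{\mathcal T}$. Its relative Picard number is $6-5=1$. Its discriminant is defined by $\det(b|_{\mathcal T})$, so it belongs to $|-2K_{\mathsf D}|$. By Shokurov's theorem, $Y''$ is irrational, and hence so is $X$. \qed

\subsection{Proof of Corollary \ref{cor:linear}}

The link from a given singular point is unique. So Theorem~\ref{thm:main} shows that the five points of any link of Type $R$ or $I\!R$ are in general position. It also shows that a 3-fold of Type $I\!R$ with respect to one singular point is of Type $I\!R$ with respect to all of them. This proves (1).

Let $\phi\in M_3^\circ$. By Lemma~\ref{lem:bundles}, the map $V^*\to H^0(\sF)\simeq\mC^4$ is surjective. So $H^0(\sF)=V_4^*$ for a hyperplane $V_4\subset V$ containing every $U_{\phi(x)}$. The kernel $\sO(-1)^{\oplus2}$ of $V_4^*\otimes\sO\to\sF$ is given by a linear map $(a,b)\colon\mC^3\to V_4^*\oplus V_4^*$. The vectors $a(x),b(x)$ span the annihilator of $U_{\phi(x)}$. Hence $(a,b)$ is injective, and $\phi=\psi\circ(a,b)$ after rescaling $a$. Thus $X_\phi$ is a linear section of $\mathscr Q_{V_4}$.

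Conversely, a linear section of codimension 5 is $X_\phi$, where $\phi$ is the restriction of $\psi$ to a 3-dimensional subspace. If it has only six $1/2$-singularities, then $\phi^{-1}(0)=\{0\}$ by Corollary~\ref{cor:pullback}(1). So $\sF_\phi$ is the cokernel of a subbundle $\sO(-1)^{\oplus2}\subset V_4^*\otimes\sO$, and $\phi\in M_3^\circ$. \qed

\subsection{Proof of Theorem \ref{thm:nonprime}}

The first assertion follows from Corollary~\ref{cor:pullback}. The five families are irreducible and non-empty by Lemma~\ref{lem:bundles} and Proposition~\ref{prop:exist}. They have different Euler numbers by Proposition~\ref{prop:rho}. The 3-fold of Subsection~\ref{ss:example} has a base curve, and it is not prime by Proposition~\ref{prop:free}. \qed

\end{document}
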